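\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm, tikz}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\cone}{\mathcal{C}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Arg}{Arg}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{ex}{Example}

\begin{document}

\title{Squares and Cyclic Quadrilaterals on Curves in an Annulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Matschke proved that a continuous loop running once around the
  annulus $1 \leq |z| \leq 1+\sqrt{2}$ inscribes a square of side at
  least $\sqrt{2}$, and asked whether the theorem holds for any larger
  outer radius.  It is shown that it does not: there is a constant
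  $s_0<\sqrt{2}$ such that every thicker annulus contains an essential
  smooth Jordan curve whose inscribed squares all have side less than
  $s_0$.  In the positive direction, generating families are used to
  extend the annulus theorem from squares to all cyclic
  quadrilaterals, with an explicit outer radius and no regularity
  assumption on the loop.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Toeplitz's square peg problem of 1911 asks whether every Jordan curve
in the plane contains the vertices of a square.\footnote{Terminology
  is collected in Section~\ref{sec:background}.  See \cite{mat:survey}
  for the history of the problem.}  The answer is known to be yes
under various regularity assumptions.  Parity arguments handle smooth
curves \cite{schnirelmann} and locally monotone curves
\cite{stromquist}.  Symplectic methods, introduced by Greene and Lobb,
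find every rectangle and indeed every cyclic quadrilateral on a smooth
curve \cite{gl:rect, gl:cyclic}, and Asano and Ike have found every
rectangle on a rectifiable curve \cite{asano-ike}.

For a curve that is merely continuous, the difficulty is that the
squares on approximating curves may shrink to a point.  What is needed
is a lower bound on their size that does not depend on regularity.
The first such bound was found by Matschke.  Write
$A_R = \{ z \in \cc : 1 \leq |z| \leq R\}$.

\begin{thm}[Matschke \cite{mat:relatives}]
  \label{thm:matschke}
  A continuous loop in $A_{1+\sqrt{2}}$ that generates the fundamental
  group inscribes a square of side at least $\sqrt{2}$.
\end{thm}

The proof rests on the fact that the space of squares with vertices in
$A_R$ is disconnected for $R<1+\sqrt{2}$.  Beyond that radius, a large
square can be moved continuously to a small one, and the argument
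stops.  This by itself says nothing about the conclusion, and Matschke
left open whether the theorem holds for any $R>1+\sqrt{2}$
\cite[Section 2.3]{mat:relatives}.  The main result of this paper
answers that question:

\begin{thm}
  \label{thm:main}
  There is a constant $s_0<\sqrt{2}$ with the following property.  For
  every $R>1+\sqrt{2}$, the annulus $A_R$ contains an essential smooth
  Jordan curve all of whose inscribed squares have side less than
  $s_0$.
\end{thm}

Thus the radius in Theorem~\ref{thm:matschke} is optimal, and the side
length that can be guaranteed drops discontinuously there.  The curves
in Theorem~\ref{thm:main} do inscribe smaller squares.  Whether every
essential loop in a thicker annulus inscribes \emph{some} square is a
case of Toeplitz's problem, and is not decided here.

The second result shows that the annulus theorem is not special to
squares.  For a cyclic quadrilateral $Q$ with vertices
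$\omega_1, \ldots, \omega_4$ on the unit circle, let
\begin{equation} \label{eqn:rho}
  \rho(Q) = \min_{|x|=1} \;
  \frac{\max_j |x-\omega_j|}{\min_j |x-\omega_j|} \; > 1.
\end{equation}

\begin{thm}
  \label{thm:cyclic}
  Let $Q$ be a cyclic quadrilateral.  Every essential continuous loop
  in $A_{\rho(Q)}$ inscribes a copy of $Q$ whose closed circumscribed
  disk contains the origin.  In particular, for $0<\theta\leq\pi/2$,
  every essential continuous loop in $A_R$ with
  $R = \tan \frac{\pi+\theta}{4}$ inscribes a rectangle whose
  diagonals meet at angle $\theta$.
\end{thm}

For a square, this recovers Theorem~\ref{thm:matschke}.  The parity
argument behind that theorem, and behind its variants in
\cite{chambers, mat:relatives}, does not apply to other rectangles,
which generically occur in even numbers.  The proof of
Theorem~\ref{thm:cyclic} also allows the four vertices to lie on four
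different curves, and in that form the radius $\rho(Q)$ is optimal for
every $Q$; see Theorem~\ref{thm:four}.

These results belong to a recent effort to carry inscription theorems
over to continuous curves.  Greene and Lobb proved that every Jordan
curve inscribes rectangles for a set of angles of positive measure
\cite{gl:measure}, though their theorem does not prescribe the angle.
The number $\tan\frac{\pi+\theta}{4}$ also occurs, as a Lipschitz
constant, in their work on unions of two graphs \cite{gl:graphs}.  The
closest relatives of Theorem~\ref{thm:four} are Tao's periodic
problems \cite{tao}, which were solved by Hugelmeyer \cite{hugelmeyer}
for two curves and by Naseri Sadr \cite{naseri-sadr} and Valerio
\cite{valerio} for four.  As for Theorem~\ref{thm:main}, the path of
squares used in its proof is a rotated form of the one in
\cite{mat:relatives}.  The device of following the fourth vertex while
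the other three slide along a curve appears in \cite{aa, tao}, and
Popvassilev \cite{popvassilev} modified an arc of a circle to control
the number, rather than the size, of the inscribed squares.

Section~\ref{sec:background} fixes terminology, describes the squares
that have two vertices on the unit circle, and recalls the necessary
facts about generating families.  Theorem~\ref{thm:main} is proved in
Section~\ref{sec:main} by an explicit construction.
Section~\ref{sec:cyclic}, which is independent of
Section~\ref{sec:main}, contains the proof of
Theorem~\ref{thm:cyclic}.

\section{Preliminary Notions}
\label{sec:background}

\subsection{Inscribed Quadrilaterals}
\label{ssec:quads}

A loop in $A_R$ is \textbf{essential} if its winding number around the
origin is nonzero.  A \textbf{cyclic quadrilateral} is a quadruple
$Q=(\omega_1, \ldots, \omega_4)$ of distinct points on the unit circle
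$C$.  A \textbf{copy} of $Q$ is a quadruple
\begin{equation} \label{eqn:copy}
  z_j = z_0 + u\,\omega_j \qquad (j=1, \ldots, 4),
\end{equation}
where $z_0, u \in \cc$ and $u \neq 0$.  The copy is
\textbf{encircling} if $|z_0|<|u|$, i.e.\ if the origin lies inside
its circumcircle.  A set or a loop \textbf{inscribes} a quadrilateral
if it contains all four vertices, in any order.

The vertices of a square $abcd$ will always be listed
counterclockwise, so that
\begin{equation} \label{eqn:square}
  c = (1+i)b - ia \quad \text{and} \quad d = (1-i)a + ib.
\end{equation}
Since the diagonals have the same midpoint and the same length,
\begin{equation} \label{eqn:moduli}
  |a|^2 + |c|^2 = |b|^2 + |d|^2.
\end{equation}
Throughout, $\rho = 1+\sqrt{2}$, and angles are written in degrees
when convenient.

\subsection{Squares with Two Vertices on the Circle}
\label{ssec:anchored}

For $0 \leq t \leq 90^\circ$, set
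\begin{equation*}
  p = \cos t + \sin t, \qquad q = \sqrt{\sin 2t}, \qquad
  w(t) = e^{it} + (1+i)q.
\end{equation*}
Note that $p^2 = 1+q^2$ and $|w(t)| = p+q$.  By (\ref{eqn:square}),
the points
\begin{equation} \label{eqn:Qt}
  a = e^{-it}, \quad b = p+q, \quad c = w(t), \quad
  d = (\cos t - \sin t) + iq
\end{equation}
form a square, which will be denoted by $Q_t$.  Its vertices $a$ and
$d$ lie on $C$.

\begin{lem} \label{lem:anchored}
  If $abcd$ is a square with $|a|=|d|=1<|b|$, then it equals
  $e^{i\sigma} Q_t$, where $\sigma = \arg b$ and $0<t<90^\circ$.
\end{lem}

\begin{proof}
  Rotate so that $b$ is real and positive, and write $a = e^{-it}$.
  By (\ref{eqn:square}),
  $d = (\cos t - \sin t) + i(b - \cos t - \sin t)$, so the condition
  $|d|=1$ reads $(b-\cos t - \sin t)^2 = \sin 2t$.  Hence $t$ lies in
  the closed first or third quadrant and $b = p \pm q$.  As $|p|>q$,
  the third quadrant would give $b<0$.  In the first quadrant,
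  $p-q = (p+q)^{-1} \leq 1$.  Thus $b=p+q$, and $b>1$ forces $q>0$.
\end{proof}

Call the arc traced by $w(t)$ the \textbf{arch}.  For
$z = x+iy = re^{i\beta}$, define
\begin{equation} \label{eqn:F}
  F(z) = 3r^2 - 2r(x+y) - 1 = r^2(3 - 2\cos\beta - 2\sin\beta) - 1.
\end{equation}
Then $F(w(t)) = (p+q)(p-q)-1 = 0$.  The map $w$ is injective, since
$\re w - \im w = \cos t - \sin t$, and it runs from $1$ to $i$ in the
first quadrant.  It follows that $\beta = \arg w(t)$ increases with
$t$ and that the arch is the polar graph of
\begin{equation*}
  r(\beta) = (3 - 2\cos\beta - 2\sin\beta)^{-1/2}, \qquad
  0 \leq \beta \leq 90^\circ.
\end{equation*}
This function increases strictly from $1$ to $\rho$ on
$[0,45^\circ]$, and $r(90^\circ - \beta) = r(\beta)$.

The side of $Q_t$ is $r(\beta)\sqrt{2-2\cos\beta}$.  It is at least
$\sqrt{2}$ exactly when $\cos\beta + 2\sin\beta \geq 2$, that is, when
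\begin{equation*}
  \beta \geq \beta_0 = \arctan \tfrac{3}{4} \approx 36.9^\circ,
  \quad \text{or equivalently} \quad
  t \geq t_0 = \arctan \tfrac{1}{2} \approx 26.6^\circ.
\end{equation*}
For these values of $t$, the vertex $d$ of $Q_t$ has argument between
$\arctan 2 \approx 63.4^\circ$ and $180^\circ$.

\subsection{Generating Families}
\label{ssec:gf}

Let $M$ be a closed manifold.  A \textbf{generating family} for a
Lagrangian $L \subset T^*M$ is a smooth function
$G: M \times \rr^k \to \rr$ such that $0$ is a regular value of
$\partial_v G$ and
\begin{equation*}
  L = \{ (x, \partial_x G(x,v)) : \partial_v G(x,v) = 0 \}.
\end{equation*}
It is \textbf{quadratic at infinity} if it agrees with a nondegenerate
quadratic form in $v$ outside a compact set.

\begin{thm}[Laudenbach and Sikorav \cite{ls}, Sikorav \cite{sikorav}]
  \label{thm:sikorav}
  The image of the zero section under a Hamiltonian isotopy of $T^*M$
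  has a generating family that is quadratic at infinity.
\end{thm}

For a nonempty closed submanifold $N \subset M$, the restriction of
such a family to $N \times \rr^k$ is again quadratic at infinity, and
so has a minimax critical point.  This gives a well-known consequence:

\begin{cor} \label{cor:conormal}
  The image of the zero section under a Hamiltonian isotopy of $T^*M$
  meets the conormal bundle of $N$.
\end{cor}

\section{From a Path of Squares to a Curve}
\label{sec:main}

As $t$ decreases from $90^\circ$, the square $Q_t$ starts out
inscribed in $C$, grows until it touches the outer boundary of
$A_\rho$, and then shrinks to a point.  The curves of
Theorem~\ref{thm:main} follow the tracks of all four vertices until
the side has fallen below $\sqrt{2}$.  Two things must be checked.
First, the tracks must not carry any large squares besides the $Q_t$
and those inscribed in $C$ (see Sections~\ref{ssec:model} and
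\ref{ssec:large}).  Second, a perturbation of the tracks must destroy
both of these families at once.  This is achieved by a narrow slit,
inside which the vertex $d$ travels without touching the curve (see
Sections~\ref{ssec:curves} and \ref{ssec:elimination}).

\subsection{The Model}
\label{ssec:model}

Let $W$ be the part of the arch with
$30^\circ \leq \beta \leq 90^\circ$.  Let $T$ be the arc that runs
along the real axis from $1$ to $\rho$, along the circle $|z|=\rho$ to
the argument $30^\circ$, and then radially inward to the endpoint of
$W$.  The \textbf{model} is the compact set
\begin{equation*}
  K = C \cup T \cup W \subset A_\rho.
\end{equation*}
Let $T' = T \setminus [1, \sqrt{2})$ be the set of points of $T$ with
modulus at least $\sqrt{2}$.

\begin{lem} \label{lem:estimates}
  The arcs $W$ and $T$ have the following properties:
  \begin{enumerate}
  \item The arc $W$ lies in the disk $|z-(1+i)| \leq 1$ and has
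    diameter less than $2$.
  \item If $w(t) = x+iy \in W$, then $x \leq 1.81$ and
    $0.96 \leq y \leq 1.81$.  If $t \geq 45^\circ$, then $y \geq 1$.
  \item If $z \in W$ and $x \in [1,\sqrt{2}]$, then $|z-x|<2$.
  \item The diameter of $T$ is less than $2$, and that of $T'$ is less
    than $\sqrt{2}$.
  \end{enumerate}
\end{lem}

\begin{proof}
  For (1), compute:
  \begin{equation*}
    |w(t)-(1+i)|^2 = 1 - 2(1-q)(p+q-1) \leq 1.
  \end{equation*}
  On $W$, equality holds only at $i$ and $\rho e^{i\pi/4}$, and these
  points are not antipodal on the boundary of the disk.

  For (2), the inequality of arithmetic and geometric means gives
  $q \leq \frac{1}{2}\cos t + \sin t$.  Hence
  $x = \cos t + q \leq \sqrt{13}/2 < 1.81$, and the same bound holds
  for $y$ by symmetry.  If $t \geq 45^\circ$, then $q \geq \cos t$, so
  $y \geq p \geq 1$.  For $t \leq 45^\circ$, the function
  $y = \sin t + q$ is increasing, and its value at the endpoint of $W$
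  is $\frac{1}{2}r(30^\circ) = \frac{1}{2}\sqrt{2+\sqrt{3}} > 0.96$.

  For (3), it suffices by convexity to treat $x=1$ and $x=\sqrt{2}$.
  Since $2\cos t \geq q^2$,
  \begin{equation*}
    \begin{split}
      |w(t)-x|^2 &= (p+q)^2 + x^2 - 2x(\cos t + q) \\
      &\leq 1 + x^2 + 2q(p-x) + (2-x)q^2.
    \end{split}
  \end{equation*}
  As $p \leq \sqrt{2}$ and $q \leq 1$, this is at most $1+2\sqrt{2}$
  for $x=1$ and at most $5-\sqrt{2}$ for $x=\sqrt{2}$.  Both numbers
  are less than $4$.

  For (4), two points of $T$ with moduli $r$ and $r'$ have squared
  distance at most $r^2 + r'^2 - \sqrt{3}\,rr'$.  This expression is
  convex in each variable, so only the extreme values of $r$ and $r'$
  need to be checked.  Its maximum on $[1,\rho]^2$ is
  $1+\rho^2-\sqrt{3}\rho < 2.65$, and its maximum on
  $[\sqrt{2},\rho]^2$ is $2+\rho^2-\sqrt{6}\rho < 1.92$.
\end{proof}

\subsection{Large Squares on the Model}
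\label{ssec:large}

\begin{lem} \label{lem:large}
  A square of side at least $\sqrt{2}$ that is inscribed in $K$ is
  either inscribed in $C$ or equal to $Q_t$ for some
  $t \in [t_0, 90^\circ)$.
\end{lem}

\begin{proof}
  All points of $K$ have modulus at least $1$.  If two opposite
  vertices lie on $C$, then (\ref{eqn:moduli}) shows that all four do.
  Two cases remain.

  First, suppose that exactly two vertices lie on $C$ and that they
  are adjacent.  By Lemma~\ref{lem:anchored}, the square is
  $abcd = e^{i\sigma}Q_t$ with $t_0 \leq t < 90^\circ$.  Let
  $\beta = \arg w(t) \geq \beta_0$.  The vertices $b$ and $c$ lie on
  $T \cup W$, have modulus $r(\beta)$, and have arguments $\sigma$ and
  $\sigma+\beta$.  In particular, $0 \leq \sigma \leq 90^\circ$, so
  $\arg c > 30^\circ$ and $c \in W$.  It follows that
  $r(\sigma+\beta) = r(\beta)$, and hence that $\sigma=0$ or
  $\sigma = 90^\circ - 2\beta$.  If $\sigma \neq 0$, then
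  $\beta_0 \leq \beta < 45^\circ$.  In that case $1<|b|<\rho$ and
  $0<\arg b<30^\circ$, and $K$ has no such point.  Thus the square is
  $Q_t$.

  Second, suppose that at most one vertex lies on $C$; this will lead
  to a contradiction.  Some diagonal has neither end on $C$, and its
  length is at least $2$.  By parts (1) and (4) of
  Lemma~\ref{lem:estimates}, the vertices may be labeled so that its
  ends are $d \in W$ and $b \in T$.  By part (3), $b \in T'$.  Now
  $2c = (1+i)b + (1-i)d$, and $\arg d - \arg b$ lies in
  $[0,90^\circ]$, so
  \begin{equation*}
    2|c|^2 = |b|^2+|d|^2+2\im(\bar{b}d) \geq |b|^2+|d|^2
    \geq |b-d|^2 \geq 4.
  \end{equation*}
  Hence $c \in T' \cup W$.  Since $|b-c| \geq \sqrt{2}$, part (4)
  shows that $c \in W$.

  It remains to locate $a$.  Write $n = c-d = n_1+in_2$, so that
  $b = c-in$ and $a = d-in$.  Part (2) gives $|n_2| \leq 0.85$, and
  hence $|n_1|>1.13$.  If $n_1$ were negative, then
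  $\im b = \im c - n_1 > 2$, whereas $\im b \leq \rho/2$ on $T$.  Thus
  $n_1>1.13$, and part (2) gives $\re d < 0.68$.  Write $d=w(t)$.
  Since $\re d<\im d$ and $d \notin C$, the parameter satisfies
  $45^\circ<t<90^\circ$.  Further, $q + q^2/2 \leq \re d$ implies that
  $0<q<0.6$.  The coordinates of $e = d-i = e_1+ie_2$ therefore
  satisfy
  \begin{equation*}
    e_1+e_2 = p-1+2q \geq 2q
    \quad \text{and} \quad
    0 \leq e_1-e_2 = 1-\sqrt{1-q^2} \leq q/3.
  \end{equation*}
  Let $v = c-(1+i) = n-1+e$.  Then $ia = v-(1-i)e$, and expanding
  yields:
  \begin{equation*}
    |a|^2 = |v|^2 - 2\bigl[ (n_1-1)(e_1+e_2) - n_2(e_1-e_2) \bigr].
  \end{equation*}
  If $n_2 \leq 0$, the bracket is clearly positive.  If $n_2>0$, then
  $n_2 \leq 0.81$ because $\im d \geq 1$.  In this case $n_1>1.15$,
  and the bracket is at least $0.3q-0.27q>0$.  Either way, part (1)
  gives $|a|<|v| \leq 1$, so $a$ does not lie in $K$.
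\end{proof}

\subsection{Slit Curves}
\label{ssec:curves}

Let $\eta>0$ be small and set $\delta = \eta/10$.  Translate $W$ to
obtain the arc $W_\delta = W + (1+i)\delta$.  One of its endpoints is
the \textbf{foot} $f = i+(1+i)\delta$, whose modulus satisfies
\begin{equation} \label{eqn:foot}
  (1+\delta)^2 < |f|^2 = 1+2\delta+2\delta^2 < 1+\eta.
\end{equation}

\begin{lem} \label{lem:translate}
  If $z \in W_\delta$, then $|f| \leq |z| < \rho+\eta$ and $F(z)>0$.
  The equality $|z|=|f|$ holds only at the foot.
\end{lem}

\begin{proof}
  Write $z = e^{it}+(1+i)q'$ with $q' = q+\delta$.  Then
  $|z|^2 = 1+2pq'+2q'^2$, which gives the lower bound and its case of
  equality.  The triangle inequality gives
  $|z| \leq p+q+\sqrt{2}\delta$, and hence the upper bound.  Finally,
  substituting $\re z + \im z = p+2q'$ into (\ref{eqn:F}) shows that
  \begin{equation*}
    F(z) = (p+2q'-|z|)^2 - q^2,
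  \end{equation*}
  and $p+2q'-|z| \geq q+(2-\sqrt{2})\delta > q$.
\end{proof}

Fix a continuous function $h$ on $[-300^\circ, 0]$ by setting
\begin{equation*}
  h = \begin{cases}
    \phantom{-}1 & \text{on } [-15^\circ, 0], \\
    -1 & \text{on } [-125^\circ, -105^\circ], \\
    \phantom{-}0 & \text{on } [-300^\circ, -130^\circ] \cup
    [-100^\circ, -20^\circ],
  \end{cases}
\end{equation*}
and interpolating linearly on the three remaining intervals.

\begin{defn}
  The \textbf{slit curve} $\gamma_\eta$ is the concatenation of the
  following arcs; see Figure~\ref{fig:curve}.
  \begin{enumerate}
  \item[(i)] The polar graph $(1+\eta h(\alpha))e^{i\alpha}$ for
    $-300^\circ \leq \alpha \leq 0$, which runs counterclockwise from
    $e^{i\pi/3}$ to $1+\eta$.
  \item[(ii)] The real segment from $1+\eta$ to $\rho+\eta$.
  \item[(iii)] The counterclockwise arc of the circle $|z|=\rho+\eta$
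    up to the ray through the endpoint of $W_\delta$ other than $f$.
  \item[(iv)] The segment of that ray down to the endpoint.
  \item[(v)] The arc $W_\delta$, ending at $f$.
  \item[(vi)] The clockwise arc of the circle $|z|=|f|$ from $f$ to
    the argument $60^\circ$.
  \item[(vii)] The radial segment from $|f|e^{i\pi/3}$ to
    $e^{i\pi/3}$.
  \end{enumerate}
\end{defn}

\begin{figure}
  \centering
  \begin{tikzpicture}[scale=1.7]
    \draw[thick] (60:1) arc (60:360:1) -- (2.5,0) arc (0:30:2.5)
    -- plot[domain=30:90, samples=80, variable=\t]
    (\t:{0.06+1/sqrt(3-2*cos(\t)-2*sin(\t))});
    \draw[thick] (90:1.06) arc (90:60:1.06) -- (60:1);
    \draw[dashed] (-45:1) -- (2.445,0) -- (45:2.46) -- (0,1.03) -- cycle;
    \fill (0,0) circle (0.02) node[below left] {$0$};
    \node[below right] at (-45:1) {$a$};
    \node[below] at (2.445,0) {$b$};
    \node[above right] at (45:2.46) {$c$};
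    \node[above left] at (0,1.03) {$d$};
    \node at (0.55,1.8) {$W_\delta$};
  \end{tikzpicture}
  \caption{A schematic picture of $\gamma_\eta$, with $h$ suppressed.
    The dashed square has $a$, $b$, and $c$ on the curve.  Its vertex
    $d$ is about to enter the slit between arcs (i) and (vi).}
  \label{fig:curve}
\end{figure}

For small $\eta$, the arc $W_\delta$ is $C^1$-close to $W$, and so is
a polar graph.  Together with Lemma~\ref{lem:translate}, this shows
that $\gamma_\eta$ is a Jordan curve.  It winds once around the origin
and lies in the annulus $1-\eta \leq |z| \leq \rho+\eta$.  As
$\eta \to 0$, every limit of points of $\gamma_\eta$ lies in $K$, and
no such limit is a point of $C$ with argument strictly between $0$ and
$60^\circ$.

\subsection{Elimination of the Large Squares}
\label{ssec:elimination}

Let $m(\eta)$ be the supremum of the sides of the squares inscribed in
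$\gamma_\eta$.

\begin{lem} \label{lem:limsup}
  $\limsup_{\eta \to 0} m(\eta) < \sqrt{2}$.
\end{lem}

\begin{proof}
  If not, there is a sequence of values $\eta \to 0$ and of squares
  $abcd$ inscribed in $\gamma_\eta$ that converge to a square of side
  at least $\sqrt{2}$ inscribed in $K$.  The index of the sequence
  will be suppressed, and every statement below is meant to hold far
  enough along it.  Lemma~\ref{lem:large} leaves two possibilities for
  the limit.

  \begin{description}
  \item[The limit is one of the squares $Q_t$ with
    $t_0 \leq t<90^\circ$] Label the vertices to match
    (\ref{eqn:Qt}).  Their limiting positions determine the arcs on
    which they can lie:
    \begin{itemize}
    \item The limit of $a$ has argument in $(-90^\circ, -26^\circ)$,
      where $h=0$.  Hence $a = e^{-i\tau}$ for some
      $\tau \in (0,90^\circ)$.
    \item The limit of $b$ lies in $(1,\rho]$, so $b$ lies on (ii) or
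      (iii).
    \item The limit of $c$ has modulus greater than $1$ and argument
      at least $\beta_0>30^\circ$, so $c$ lies on (v).  Write
      $c = w(\tau')+(1+i)\delta$.
    \item The limit of $d$ lies on $C$ and has argument in
      $(63^\circ,180^\circ)$, so $d$ lies on (i), (v), or (vi).  Thus
      \begin{equation} \label{eqn:dichotomy}
        |d|=1 \quad \text{or} \quad |d| \geq |f|.
      \end{equation}
    \end{itemize}
    By (\ref{eqn:moduli}) and Lemma~\ref{lem:translate},
    $|b| \leq |c| < \rho+\eta$.  It follows that $b$ lies on (ii), and
    so is real.  Equation (\ref{eqn:square}) now gives
    \begin{equation*}
      c = (b-\sin\tau) + i(b-\cos\tau).
    \end{equation*}
    Comparing the values of $\re c - \im c$ in the two expressions for
    $c$ shows that $\tau'=\tau$.  With $p$ and $q$ evaluated at
    $\tau$, it follows that $b = p+q+\delta$ and
    \begin{equation} \label{eqn:fourth}
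      d = (\cos\tau - \sin\tau) + i(q+\delta).
    \end{equation}
    Hence $|d|^2 = 1+2q\delta+\delta^2$.  By (\ref{eqn:foot}),
    $1<|d| \leq 1+\delta<|f|$, which contradicts
    (\ref{eqn:dichotomy}).

  \item[The limit is inscribed in $C$] Label the vertices so that the
    limit of $c$ has argument in $(0,90^\circ]$.  This argument is
    then $90^\circ-\sigma$ with $0 \leq \sigma \leq 30^\circ$, and the
    limits of $a$, $b$, and $d$ have arguments $-90^\circ-\sigma$,
    $-\sigma$, and $-180^\circ-\sigma$.  The vertices $a$ and $d$ lie
    on (i), while $b$ lies on (i) or (ii).  By the choice of $h$,
    \begin{equation*}
      |a| \leq 1, \qquad |b| \geq 1, \qquad |d|=1.
    \end{equation*}
    Further, $|b| \geq 1+\eta/2$ if $\sigma \leq 15^\circ$, and
    $|a| = 1-\eta$ if $\sigma>15^\circ$.  In both cases,
    (\ref{eqn:moduli}) and (\ref{eqn:foot}) give
    \begin{equation*}
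      |c|^2 = 1+|b|^2-|a|^2 \geq 1+\eta > |f|^2.
    \end{equation*}
    Near the limit of $c$, the only arc of $\gamma_\eta$ that reaches
    beyond the modulus $|f|$ is (v).  Hence $c \in W_\delta$, and
    since $W$ meets $C$ only at $i$, it follows that $\sigma=0$.

    Now $|a|=|d|=1<|b|$, so Lemma~\ref{lem:anchored} shows that
    $c = e^{i \arg b}\,w(\tau)$ for some $\tau \in (0,90^\circ)$.
    Here $\arg b \leq 0$, and both $c$ and $w(\tau)$ tend to $i$.  On
    a circle centered at the origin, $F$ increases with the argument
    between $45^\circ$ and $90^\circ$.  Thus
    $F(c) \leq F(w(\tau)) = 0$, which contradicts
    Lemma~\ref{lem:translate}. \qedhere
  \end{description}
\end{proof}

To finish the proof of Theorem~\ref{thm:main}, choose $s_0$ with
\begin{equation*}
  \limsup_{\eta \to 0} m(\eta) < s_0 < \sqrt{2}.
\end{equation*}
Given $R>\rho$, take $\eta$ so small that
$\gamma = (1-2\eta)^{-1}\gamma_\eta$ lies in the interior of $A_R$ and
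inscribes no square of side at least $s_0$.  Rounding the corners of
$\gamma$ gives essential smooth Jordan curves in $A_R$ that converge
uniformly to $\gamma$.  If infinitely many of them inscribed a square
of side at least $s_0$, then a limit of those squares would be
inscribed in $\gamma$.  Hence any sufficiently fine rounding has the
required properties.

\begin{rem}
  The square that the parity argument demands can be seen directly.  As
  $\tau$ decreases, the point (\ref{eqn:fourth}) enters the slit and
  eventually hits the segment (vii) at its end.  In the limit
  $\eta \to 0$, this happens when $\cos\tau-\sin\tau = \frac{1}{2}$,
  and the resulting square has side approximately $1.34$.
\end{rem}

\section{Cyclic Quadrilaterals and Generating Families}
\label{sec:cyclic}

This section proves Theorem~\ref{thm:cyclic}.  Fix a cyclic
quadrilateral $Q$.  No three of its vertices are collinear, so there
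are real \textbf{weights} $\lambda_1, \ldots, \lambda_4$, all nonzero
and unique up to a common factor, such that
\begin{equation*}
  \sum_j \lambda_j = 0 \quad \text{and} \quad
  \sum_j \lambda_j \omega_j = 0.
\end{equation*}
Say that four essential smooth Jordan curves
$\gamma_1, \ldots, \gamma_4$, enclosing areas
$\pi m_1, \ldots, \pi m_4$, are \textbf{balanced} if
$\sum \lambda_j m_j = 0$.  Four equal curves are always balanced.

\begin{thm} \label{thm:four}
  If $R<\rho(Q)$, then for any balanced curves
  $\gamma_1, \ldots, \gamma_4$ in $A_R$, there is an encircling copy
  of $Q$ with $z_j \in \gamma_j$ for all $j$.  If $R>\rho(Q)$, then
  there are balanced curves in $A_R$ for which no copy of $Q$ has
  $z_j \in \gamma_j$ for all $j$.
\end{thm}

\begin{proof}
  Use the coordinates $z_j = \sqrt{I_j}\,e^{i\alpha_j}$.  On the space
  of copies (\ref{eqn:copy}), the definition of the weights gives
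  $\sum \lambda_j |z_j|^2 = 0$ and
  $\sum \lambda_j \bar{z}_j\,dz_j = 0$.  Hence
  \begin{equation} \label{eqn:lagrangian}
    \sum_j \lambda_j I_j = 0 \quad \text{and} \quad
    \sum_j \lambda_j \, dI_j \wedge d\alpha_j = 0.
  \end{equation}
  The second equation is the area relation that underlies \cite{aa,
    gl:cyclic, tao}.

  The first step is to describe the copies of $Q$ in terms of the
  vector $I = (I_1, \ldots, I_4)$.  Let $H \subset \rr^4$ be the
  hyperplane $\sum \lambda_j I_j = 0$.  The formula
  $I_j = s + 2\re(v\bar{\omega}_j)$ defines a linear isomorphism
  $\rr \times \cc \to H$; let $\cone \subset H$ be the open convex
  cone $s>2|v|$.  Writing $\zeta = z_0/u$, a copy has
  \begin{equation*}
    s = |u|^2(1+|\zeta|^2) \quad \text{and} \quad v = |u|^2\zeta.
  \end{equation*}
  Thus $I \in \overline{\cone}$ for every copy.  For $|\zeta|<1$,
  these equations have a smooth inverse on all of $\cone$, namely
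  \begin{equation*}
    |u|^2 = \tfrac{1}{2}\bigl(s+\sqrt{s^2-4|v|^2}\bigr), \qquad
    \zeta = v/|u|^2.
  \end{equation*}
  Since $z_j = u\omega_j(1+\bar{\omega}_j\zeta)$, the encircling
  copies are exactly the quadruples with
  \begin{equation} \label{eqn:graph}
    I \in \cone \quad \text{and} \quad
    \alpha_j = \tau + \phi_j(I) \text{ for some angle } \tau,
  \end{equation}
  where $\phi_j(I) = \arg\omega_j + \Arg(1+\bar{\omega}_j\zeta(I))$ is
  a smooth real-valued function on $\cone$.

  The nonzero points of $\partial\cone$ are the positive multiples of
  the vectors $(|\zeta+\omega_j|^2)_j$ with $|\zeta|=1$.  By
  (\ref{eqn:rho}), the minimum of $\max_j I_j/\min_j I_j$ over these
  points is $\rho(Q)^2$.  If $R>\rho(Q)$, then the open box
  $(1,R^2)^4$ meets $\partial\cone$, and so contains a point
  $I \in H \setminus \overline{\cone}$.  The circles $|z|^2=I_j$ are
  balanced and carry no copy of $Q$.  This proves the second
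  assertion.

  From now on, assume that $R<\rho(Q)$.  The compact convex set
  $P = H \cap [1,R^2]^4$ misses $\partial\cone$ and contains the point
  $\mathbf{1} = (1,1,1,1)$ of $\cone$.  Hence $P \subset \cone$.
  Introduce the momenta
  \begin{equation*}
    \xi_j = \lambda_j(I_j-m_j),
  \end{equation*}
  and regard $(\alpha,\xi)$ as canonical coordinates on $T^*T^4$.
  Since the curves are balanced, $H$ becomes the hyperplane
  $\sum \xi_j = 0$.

  Each $\gamma_j$ is now an embedded essential circle in $T^*S^1$ with
  $\oint \xi_j\,d\alpha_j = 0$.  It is isotopic to the zero section
  through embedded circles, and translations in $\xi_j$ keep this
  integral equal to zero throughout the isotopy.  An exact Lagrangian
  isotopy extends to a Hamiltonian isotopy, so the torus
  $L = \gamma_1 \times \cdots \times \gamma_4$ is Hamiltonian isotopic
  to the zero section of $T^*T^4$.

  Substituting (\ref{eqn:graph}) into (\ref{eqn:lagrangian}) shows
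  that the $1$-form $\sum \phi_j\,d\xi_j$ is closed on $\cone$.  Take
  a primitive, cut it off outside a neighborhood of $P$, and extend it
  from $H$ to a smooth function $S(\xi)$ on $\rr^4$.  Along $P$, the
  vector $\nabla S - \phi$ is orthogonal to the hyperplane
  $\sum \xi_j=0$, so
  \begin{equation} \label{eqn:gradient}
    \nabla S - \phi \in \rr\,\mathbf{1} \quad \text{on } P.
  \end{equation}
  The map $\Phi(\alpha,\xi) = (\alpha-\nabla S(\xi), \xi)$ is the
  time-one map of a Hamiltonian flow.  By
  Corollary~\ref{cor:conormal}, the torus $\Phi(L)$ meets the conormal
  bundle of the diagonal circle
  $\Delta = \{\tau\mathbf{1}\} \subset T^4$.  In other words, there is
  a point $(\alpha,\xi) \in L$ with
  \begin{equation*}
    \sum_j \xi_j = 0 \quad \text{and} \quad
    \alpha - \nabla S(\xi) \in \Delta.
  \end{equation*}
  The curves lie in $A_R$, so the first condition places $I$ in $P$.
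  The second condition and (\ref{eqn:gradient}) then give
  (\ref{eqn:graph}).  This point of $L$ is the desired copy.
\end{proof}

Now let $\gamma$ be an essential continuous loop in $A_{\rho(Q)}$.
Approximate it by a generic closed polygon in the interior of the
annulus.  Cutting at the double points decomposes the polygon into
simple closed polygons, at least one of which is essential.  Rounding
its corners gives an essential smooth Jordan curve that lies in $A_R$
for some $R<\rho(Q)$, and in an arbitrarily small neighborhood of the
image of $\gamma$.  By Theorem~\ref{thm:four}, this curve inscribes an
encircling copy of $Q$.  Any such copy satisfies
\begin{equation*}
  1 \leq |z_j| \leq |z_0|+|u| \leq 2|u|.
\end{equation*}
As the neighborhood shrinks, a subsequence of these copies therefore
converges to a copy inscribed in $\gamma$ with $|u| \geq \frac{1}{2}$
and $|z_0| \leq |u|$.

Finally, let $Q$ be a rectangle whose diagonals meet at angle
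$\theta \leq \pi/2$.  If the vertex nearest to $x \in C$ is at angular
distance $\psi$, then the farthest vertex is the opposite one, and the
ratio in (\ref{eqn:rho}) is $\cot(\psi/2)$.  The largest possible
value of $\psi$ is $(\pi-\theta)/2$, so
$\rho(Q) = \tan\frac{\pi+\theta}{4}$.  This completes the proof of
Theorem~\ref{thm:cyclic}.

\begin{ex}
  For a square, $\rho(Q) = \tan\frac{3\pi}{8} = 1+\sqrt{2}$.  Every
  point of the closed unit disk is within distance $1$ of some
  $\omega_j$, so a copy with $|\zeta| \leq 1$ and vertices in $A_\rho$
  has $1 \leq |u| \min_j |\zeta+\omega_j| \leq |u|$.  Its side
  $\sqrt{2}\,|u|$ is thus at least $\sqrt{2}$, as in
  Theorem~\ref{thm:matschke}.
\end{ex}

\begin{thebibliography}{99}

\bibitem{aa}
A.~Akopyan and S.~Avvakumov, \emph{Any cyclic quadrilateral can be
  inscribed in any closed convex smooth curve}, Forum Math. Sigma
  \textbf{6} (2018), e7.

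\bibitem{asano-ike}
T.~Asano and Y.~Ike, \emph{The rectifiable rectangular peg problem},
  arXiv:2412.21057.

\bibitem{chambers}
G.~R. Chambers, \emph{On the square peg problem}, arXiv:2203.02613.

\bibitem{gl:rect}
J.~E. Greene and A.~Lobb, \emph{The rectangular peg problem}, Ann. of
  Math. (2) \textbf{194} (2021), no.~2, 509--517.

\bibitem{gl:cyclic}
\bysame, \emph{Cyclic quadrilaterals and smooth {J}ordan curves},
  Invent. Math. \textbf{234} (2023), 931--935.

\bibitem{gl:graphs}
\bysame, \emph{Square pegs between two graphs}, arXiv:2407.07798.

\bibitem{gl:measure}
\bysame, \emph{Jordan curves inscribe a positive measure of
  rectangles}, arXiv:2604.17116.

\bibitem{hugelmeyer}
C.~Hugelmeyer, \emph{A solution to the periodic square peg problem},
  Preprint, 2024.

\bibitem{ls}
F.~Laudenbach and J.-C. Sikorav, \emph{Persistance d'intersection avec
  la section nulle au cours d'une isotopie hamiltonienne dans un
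  fibr\'e cotangent}, Invent. Math. \textbf{82} (1985), 349--357.

\bibitem{mat:relatives}
B.~Matschke, \emph{On the square peg problem and its relatives},
  arXiv:1001.0186.

\bibitem{mat:survey}
\bysame, \emph{A survey on the square peg problem}, Notices Amer.
  Math. Soc. \textbf{61} (2014), no.~4, 346--352.

\bibitem{naseri-sadr}
A.~Naseri~Sadr, \emph{The four periodic inscription problem},
  arXiv:2610.24376.

\bibitem{popvassilev}
S.~G. Popvassilev, \emph{On the number of inscribed squares of a
  simple closed curve in the plane}, arXiv:0810.4806.

\bibitem{schnirelmann}
L.~G. Schnirelmann, \emph{On certain geometrical properties of closed
  curves}, Uspehi Matem. Nauk \textbf{10} (1944), 34--44.

\bibitem{sikorav}
J.-C. Sikorav, \emph{Probl\`emes d'intersections et de points fixes en
  g\'eom\'etrie hamiltonienne}, Comment. Math. Helv. \textbf{62}
  (1987), 62--73.

\bibitem{stromquist}
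W.~Stromquist, \emph{Inscribed squares and square-like quadrilaterals
  in closed curves}, Mathematika \textbf{36} (1989), no.~2, 187--197.

\bibitem{tao}
T.~Tao, \emph{An integration approach to the {T}oeplitz square peg
  problem}, Forum Math. Sigma \textbf{5} (2017), e30.

\bibitem{valerio}
L.~Valerio, \emph{A proof of the area vanishing square peg
  conjecture}, arXiv:2610.21076.

\end{thebibliography}

\end{document}
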